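# All-time amplitude equations and the splitting of every doublet in a weakly curved pipe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto derived formal second-order amplitude equations for the Dirichlet Klein–Gordon equation in a finite circular pipe with a weakly curved planar axis. We obtain amplitude equations whose error is $O(\epsilon)$ for all time, for any space curve with bounded curvature of size $\epsilon$. Our main result is that, for every non-zero curvature profile and all but countably many radii, every pair of modes with angular momenta $\pm n$ splits at exactly the order $\epsilon^{2n}$. Each rotating mode therefore reverses after a time of order $\epsilon^{-2n}$, and the spectrum is simple for all but countably many $\epsilon$. Infinitely many exceptional radii can occur.

## 1. Introduction

In a straight circular pipe, waves with angular momenta $n$ and $-n$ have the same frequency and exchange no energy. Bending destroys the symmetry responsible for this. A description of the long-time motion must therefore say whether, and when, the two waves mix.

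Goto [1] treated a planar axis of curvature $\epsilon\kappa_0$ by a renormalization method. He obtained amplitude equations and frequency shifts through order $\epsilon^2$, without error estimates. In his non-resonant case each amplitude changes only its phase. Rigorous asymptotics are known for weakly bound states of infinite tubes [2] and for the lowest transverse band of thin tubes [3, 4]. Formal multi-mode descriptions appear in [5, 6].

The closest work on the mixing is by Bhandari [7]. For a uniformly bent optical fibre he observed that $2n$ perturbative steps are needed to connect $n$ with $-n$, and he derived a formal series for the splitting and the resulting oscillation. Such a selection rule, familiar from Hill's equation [8], bounds the splitting only from above. The leading coefficient is a multiple series whose terms might cancel.

In this paper we rule out identical cancellation for **every** non-zero bounded profile, with arbitrary torsion, and for every mode. Outside a countable set of radii, each doublet obeys

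$$
\frac{dA}{dt}=\pm i\begin{pmatrix}\Omega^{\rm ren}(\epsilon)&\epsilon^{2n}g(\epsilon)\\ \epsilon^{2n}\overline{g(\epsilon)}&\Omega^{\rm ren}(\epsilon)\end{pmatrix}A,\qquad g(0)\ne0,
$$

with an error $O(\epsilon)$ uniformly in $t\in\mathbb R$ (Theorems 1 and 2). The pipe need not be thin, and its curvature may jump.

Generic simplicity of the spectrum follows. This property is classical for infinite-dimensional families of perturbations [9], and Hillairet and Judge proved it for ellipses and ellipsoids [10]. Here it holds within the two-parameter family generated by any one profile.

The reduction to a finite matrix is standard perturbation theory [11]. The new part is the proof that $g(0)\neq0$. It combines explicit solutions in a complexified pipe with two classical tools: a uniqueness theorem for bounded analytic functions and the monodromy of Bessel functions.

## 2. Coordinate system, co-frame and Laplacian

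Let $\mathbf C(\ell)$, $0\le\ell\le L$, be the axis, parametrized by arc length. We use the parallel frame [12],

$$
\mathbf t'=\kappa_1\mathbf n_1+\kappa_2\mathbf n_2,\qquad \mathbf n_1'=-\kappa_1\mathbf t,\qquad \mathbf n_2'=-\kappa_2\mathbf t,\qquad \kappa_1+i\kappa_2=\epsilon\kappa_0 ,
$$

where $\kappa_0\in L^\infty((0,L);\mathbb C)$. A real $\kappa_0$ gives the planar axis of [1].

The pipe consists of the points $\mathbf C+x_1\mathbf n_1+x_2\mathbf n_2$ with $x_1^2+x_2^2<a^2$. We assume $|\epsilon|a\|\kappa_0\|_\infty<1$, and regard a self-overlapping pipe as immersed. Put

$$
w=re^{i\theta}=\frac{x_1+ix_2}{a},\qquad z=\frac{\pi\ell}{L},\qquad s=\Big(\frac{\pi a}{L}\Big)^2,\qquad k(z)=\frac a2\,\overline{\kappa_0(Lz/\pi)} .
$$

On $\mathcal U=\{|w|<1\}\times(0,\pi)$ an orthonormal co-frame is

$$
a\,dr,\qquad ar\,d\theta,\qquad as^{-1/2}h\,dz,\qquad\text{where}\quad h=1-\epsilon kw-\bar\epsilon\bar k\bar w .
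$$

The physical $\epsilon$ is real, but complex values will be useful in Sections 3 and 4.

### 2.1 Laplacian

With $\nabla$ the gradient in the $w$-plane, the Dirichlet Laplacian of the pipe is $-a^{-2}h^{-1}\mathcal T_\epsilon$, where

$$
\mathcal T_\epsilon=-\nabla\cdot h\nabla-s\,\partial_zh^{-1}\partial_z:\ H_0^1(\mathcal U)\to H^{-1}(\mathcal U).
$$

It is self-adjoint for the weight $h$. We write $\langle\cdot,\cdot\rangle$ for the unweighted inner product, antilinear in its first argument.

### 2.2 Eigenvalue problem at $\epsilon=0$

Let $j_{m,p}$ be the $p$-th positive zero of $J_m$, and let $S_\nu(z)=\sqrt{2/\pi}\,\sin\nu z$ for $\nu\ge1$. The normalized eigenfunctions of $\mathcal T_0$ are

$$
\varphi_{mp\nu}=R_{|m|p}(r)e^{im\theta}S_\nu(z),\qquad\text{with eigenvalues}\quad j_{|m|,p}^2+s\nu^2 .
$$

Here $R_{mp}$ is a real multiple of $J_m(j_{m,p}r)$.

By Siegel's theorem (Bourget's hypothesis, see [13, §15.28]), Bessel functions $J_m$ of distinct non-negative integer orders have no common positive zero. Two distinct triples $(|m|,p,\nu)$ therefore share an eigenvalue for at most one $s$. We call the countably many radii at which this happens *resonant*.

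## 3. The wave equation and its perturbative analysis to order $2n$

For $c>0$ and real $\mu$, the equation of motion is

$$
\big(c^{-2}\partial_t^2+a^{-2}h^{-1}\mathcal T_\epsilon+\mu^2\big)\phi=0,\qquad \phi|_{\partial\mathcal U}=0 . \tag{1}
$$

An eigenvalue $\lambda$ of $\mathcal T_0$ corresponds to the frequency $\Omega=c\sqrt{\lambda/a^2+\mu^2}$.

### 3.1 Reduction to a finite matrix

Let $\varphi_1,\dots,\varphi_d$ be the modes with eigenvalue $\lambda$. For small $\epsilon$, the operator $\mathcal T_\epsilon$ is a norm-convergent power series in $(\epsilon,\bar\epsilon)$. So is the rank-$d$ spectral projection

$$
P_\epsilon=\frac1{2\pi i}\oint(\xi h-\mathcal T_\epsilon)^{-1}h\,d\xi
$$

on $H_0^1$, where the contour is a small circle about $\lambda$. Set

$$
\mathsf G_{\alpha\beta}=\langle P_\epsilon\varphi_\alpha,hP_\epsilon\varphi_\beta\rangle,\qquad
\psi_\beta=\sum_\alpha P_\epsilon\varphi_\alpha\,(\mathsf G^{-1/2})_{\alpha\beta}.
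$$

The $\psi_\beta$ are orthonormal for the weight $h$, and

$$
\mathcal T_\epsilon\psi_\beta=h\sum_\alpha\psi_\alpha H_{\alpha\beta},\qquad \|\psi_\beta-\varphi_\beta\|_{H^1}=O(\epsilon). \tag{2}
$$

The matrix $H$ is Hermitian with $H(0)=\lambda I$. Both $H$ and the $\psi_\beta$ are convergent power series in $(\epsilon,\bar\epsilon)$.

### 3.2 The coupling coefficient of a doublet

Fix $n,q,\eta\ge1$, and write

$$
j=j_{n,q},\qquad R=R_{nq},\qquad \lambda=j^2+s\eta^2,\qquad \varphi_\pm=\varphi_{\pm n,q,\eta}.
$$

Suppose that $\lambda$ has multiplicity two. Complex conjugation gives $\psi_-=\overline{\psi_+}$, so $H_{++}=H_{--}$. Multiplying $\epsilon$ by a phase rotates the pipe, so

$$
\psi_\pm(e^{i\vartheta}\epsilon;w,z)=e^{\mp in\vartheta}\psi_\pm(\epsilon;e^{i\vartheta}w,z). \tag{3}
$$

Thus $H_{++}$ is invariant under this operation, and $H_{+-}$ is multiplied by $e^{2in\vartheta}$. Consequently

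$$
H_{++}=H_{--}=\Lambda(|\epsilon|^2),\qquad H_{+-}=\epsilon^{2n}\tilde\gamma(|\epsilon|^2), \tag{4}
$$

with analytic $\Lambda$ and $\tilde\gamma$. The *coupling coefficient* is $\gamma=\tilde\gamma(0)$.

To compute it, keep only the terms of (2) that are free of $\bar\epsilon$. **From here to the end of Section 4 we therefore put $h=1-\epsilon kw$**, also inside $\mathcal T_\epsilon$. By (2)–(4), the corresponding parts of $\psi_\pm$ satisfy

$$
(\mathcal T_\epsilon-\lambda h)\psi_-=\gamma\epsilon^{2n}h\psi_+,\qquad 
\psi_-=\sum_{m\ge-n}\epsilon^{m+n}u_m(r,z)e^{im\theta}.
$$

The coefficient of $\epsilon^{m+n}e^{im\theta}$ in $(\mathcal T_\epsilon-\lambda h)\psi_-$ is $f_m[u]-D_mu_m$, where

$$
\begin{aligned}
D_m&=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}+s\partial_z^2+\lambda,\\
f_m[u]&=kr\big(\partial_r^2+2r^{-1}\partial_r-m(m-1)r^{-2}+\lambda\big)u_{m-1}-s\sum_{l\ge1}\partial_z\big((kr)^l\partial_zu_{m-l}\big).
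\end{aligned}
$$

Here $u_m=0$ for $m<-n$. Hence, with $u_me^{im\theta}\in H_0^1$,

$$
u_{-n}=RS_\eta,\qquad D_mu_m=f_m[u]\quad(|m|<n),\qquad \gamma=\langle\varphi_+,f_n[u]e^{in\theta}\rangle . \tag{5}
$$

We now fix $k$ and let $s$ be complex. The map $u\mapsto f_m[u]$ is bounded from $H_0^1$ to $H^{-1}$, with norm $O(1+|s|)$. The eigenvalues of $-D_m$ are

$$
j_{|m|,p}^2-j^2+s(\nu^2-\eta^2),\qquad\text{where } j_{|m|,p}\ne j\ \text{ for }|m|<n .
$$

On a compact subset of $\mathbb C\setminus(-\infty,0]$, all but finitely many of them have modulus comparable to $j_{|m|,p}^2+\nu^2$. So (5) defines a meromorphic function $\gamma(s)$ on this slit plane. The same list shows that, for $|m|<n$,

$$
\|D_m^{-1}\|_{H^{-1}\to H_0^1}\le C\qquad(s\in i\mathbb R,\ |s|\ge1). \tag{6}
$$

We also record Green's formula. If $ue^{in\theta}$ is smooth and vanishes at $z=0,\pi$, then

$$
\langle\varphi_+,(D_nu)e^{in\theta}\rangle=-2\pi R'(1)\int_0^\pi u(1,z)S_\eta\,dz . \tag{7}
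$$

### 3.3 Thin pipes and constant curvature

Let $k$ be a cosine polynomial, that is, a finite linear combination of the $\cos lz$, $l\geq0$. Since $h^{1/2}$ is harmonic in the $w$-plane,

$$
\mathcal T_\epsilon-\lambda h=h^{1/2}(-\nabla^2-\lambda+sT)h^{1/2},\qquad 
T=-h^{-1/2}\partial_zh^{-1}\partial_zh^{-1/2}=\sum_{l\ge0}(\epsilon w)^lT_l .
$$

The coefficients $y_m$ of $h^{1/2}\psi_-$ satisfy $D_my_m=s\sum_{l\ge1}r^lT_ly_{m-l}$ for $|m|<n$. Only finitely many $S_\nu$ occur, and on these $D_m$ is invertible at $s=0$. Hence $y_m=O(s)$ for $|m|<n$, and

$$
\gamma=s\|r^n\varphi_+\|^2\int_0^\pi S_\eta T_{2n}S_\eta\,dz+O(s^2).
$$

Now $\int S_\eta TS_\eta=\int h^{-2}\big(S_\eta'+\epsilon wk'S_\eta/(2h)\big)^2$. Expand in $\epsilon w$, integrate the cross term by parts, and use $S_\eta'^2+\eta^2S_\eta^2=2\eta^2/\pi$. This gives

$$
\gamma(s)=(2n+1)\|r^n\varphi_+\|^2\,s\int_0^\pi\Big[\frac{\eta^2}{\pi}k^{2n}+\frac{n(2n-1)}{12}k^{2n-2}k'^2S_\eta^2\Big]dz+O(s^2). \tag{8}
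$$

In particular, $\gamma\not\equiv0$ when $k$ is a non-zero constant. For complex $k$ the integral has no sign, and for rough $k$ it is undefined. The general case needs a different argument.

## 4. Non-vanishing of the coupling coefficient

**Theorem 1.** *For every non-zero $k\in L^\infty((0,\pi);\mathbb C)$ and all $n,q,\eta\ge1$, the function $\gamma(s)$ is not identically zero.*

By (8) we may assume that $k$ is not constant. We shall express $\gamma$ through Bessel functions, with one family for each longitudinal index $\nu$, called a *channel*. If $\gamma\equiv0$, the expression must also vanish for arbitrary Bessel families in $n$ selected channels. A suitable choice of these families leaves a single non-zero term, which is a contradiction.

### 4.1 A path of channels

Let $b$ be the mean of $k$. Define $U$ by $U''=k-b$ and $U(0)=U'(0)=0$. Then $U'(\pi)=0$ and $U$ is not constant. Put

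$$
U_{\nu\nu'}=\int_0^\pi US_\nu S_{\nu'}\,dz=\hat U_{|\nu-\nu'|}-\hat U_{\nu+\nu'},\qquad \hat U_l=\frac1\pi\int_0^\pi U\cos lz\,dz .
$$

**Lemma 1.** *There are distinct positive integers $\nu_0=\eta,\nu_1,\dots,\nu_n$ such that $U_{\nu_{l-1}\nu_l}\ne0$ for $1\le l\le n$.*

*Proof.* Join distinct $\nu,\nu'$ when $U_{\nu\nu'}\ne0$. Suppose the component of $\eta$ were finite. Its sines would span a finite-dimensional space invariant under multiplication by $U$. An eigenvector in this space has finitely many zeros, so $U$ would be constant. The component is therefore infinite.

Choose $l_0\ge1$ with $\hat U_{l_0}\ne0$. Since $\hat U_l\to0$, the vertices $\nu$ and $\nu+l_0$ are joined for all $\nu\ge\nu_*$, say. Follow a shortest path from $\eta$ to $\{\nu\ge\nu_*\}$, and continue in steps of $l_0$. ∎

We fix this path. In Sections 4.2–4.4 we temporarily replace $k$ by an arbitrary cosine polynomial with no larger supremum norm, and define $b$ and $U$ accordingly. Constants will not depend on that polynomial.

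### 4.2 Exact solutions

A *Bessel family* is a sequence of locally analytic functions $F_m(x)$, $m\in\mathbb Z$, satisfying

$$
F_m'=F_{m+1},\qquad F_{m-1}=mF_m+xF_{m+1}. \tag{9}
$$

The recurrence implies $F_{-m}=x^mF_m$. A family is determined by the pair $(F_0,F_1)$ at any point $x\ne0$, and this pair can be prescribed freely. Two independent families are

$$
F_m^I(x)=x^{-m/2}I_m(2\sqrt x),\qquad F_m^K(x)=(-1)^mx^{-m/2}K_m(2\sqrt x).
$$

The $F^I_m$ are entire, and so is $F_0^K+\frac12F_0^I\log x$. We shall use [13, §7.23]

$$
K_m(x)=\sqrt{\pi/(2x)}\,e^{-x}\big(1+O(1/x)\big),\qquad x\to\infty,\quad|\arg x|\le 4\pi/3 . \tag{10}
$$

Treat $w$ and $\bar w$ as independent complex variables, and set

$$
h_0=1-\epsilon bw,\qquad Z=z-\frac{\epsilon U'w}{h_0},\qquad 
\omega=\bar w+\frac1s\Big(2\epsilon U-\frac{\epsilon^2U'^2w}{h_0}\Big).
$$

Their differentials are

$$
dZ=\frac h{h_0}dz-\frac{\epsilon U'}{h_0^2}dw,\qquad 
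d\omega=d\bar w+\frac1s\Big(\frac{2\epsilon U'h}{h_0}dz-\frac{\epsilon^2U'^2}{h_0^2}dw\Big).
$$

It follows that

$$
dw\,d\bar w+s^{-1}h^2dz^2=dw\,d\omega+s^{-1}h_0^2dZ^2 .
$$

The equation $(\mathcal T_\epsilon-\lambda h)\Psi=0$ is the Helmholtz equation of this complex metric. In the coordinates $(w,\omega,Z)$ it reads

$$
\big(4\partial_w\partial_\omega+sh_0^{-2}\partial_Z^2+\lambda\big)(h_0^{1/2}\Psi)=0 .
$$

For a channel $\nu$, put

$$
\tau_\nu=\frac{s\nu^2-\lambda}{4}=\frac{s(\nu^2-\eta^2)-j^2}{4},\qquad 
W_\nu=\frac{w}{4\tau_\nu}\Big(\frac{s\nu^2}{h_0}-\lambda\Big),
$$

assuming $\tau_\nu\neq0$. Then $4\tau_\nu\,\partial_wW_\nu=s\nu^2h_0^{-2}-\lambda$. By (9), any Bessel family $F^\nu$ gives the solutions

$$
\Psi_{m\nu}=h_0^{-1/2}W_\nu^mF_m^\nu(\tau_\nu W_\nu\omega)S_\nu(Z)
=\sum_{l\ge0}\epsilon^le^{i(m+l)\theta}\Psi_{m\nu}^l(r,z). \tag{11}
$$

The expansion has this form because $w^{-m}\Psi_{m\nu}$ depends only on $\epsilon w$, $r^2$ and $z$. Three properties follow from (11).

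* $\Psi^l_{m\nu}$ is a linear combination of $F_m^\nu,\dots,F^\nu_{m+l}$, evaluated at $\tau_\nu r^2$. The coefficients are polynomials in $r^{\pm1},s^{\pm1},\tau_\nu^{\pm1},b,U,U',S_\nu,S_\nu'$.
* $\Psi^l_{m\nu}$ is a sine polynomial in $z$, since $U$ is a cosine polynomial.
* If $F^\nu=F^I$, every term in (11) is smooth on the axis. For $m<0$, use $W_\nu^mF_m=(\tau_\nu\omega)^{-m}F_{-m}$.

From now on $F_m^\nu$ without an argument means $F_m^\nu(\tau_\nu)$. At the wall $r=1$,

$$
\Psi_{m\nu}^0=F_m^\nu S_\nu,\qquad 
\Psi_{m\nu}^1=\frac{2\tau_\nu}{s}F_{m+1}^\nu\,US_\nu-F_m^\nu\,U'S_\nu'+\text{const}\cdot S_\nu . \tag{12}
$$

### 4.3 The coupling for arbitrary Bessel families

Write $s=\sigma^2$, with $\sigma$ in

$$
\Sigma=\{|\sigma|>\sigma_1,\ -\pi/2<\arg\sigma<7\pi/8\}.
$$

Each $\tau_\nu$ with $\nu\ne\eta$ has a simple zero on the positive real or positive imaginary $\sigma$-axis. Different channels have different zeros. Choose $\sigma_1>0$ so small that these zeros lie in $\Sigma$ for $\nu_1,\dots,\nu_n$.

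Next fix a large integer $N\ge\max_l\nu_l$, and assign families as follows.

* **The channel $\eta$.** Take $F^\eta=F^I$. Then $F_m^\eta=(2/j)^mJ_m(j)$, which vanishes for $|m|=n$ and is non-zero for $|m|<n$.
* **High channels, $\nu>N$.** Take $F^\nu=F^K$, with $2\sqrt{\tau_\nu}=\zeta_\nu\sigma$ and $\zeta_\nu=(\nu^2-\eta^2-j^2/\sigma^2)^{1/2}$. For large $N$ we have $|\zeta_\nu-\nu|\le1/4$ on $\Sigma$. By (10) we also have $F_m^\nu\ne0$ for $|m|\le n$.
* **Free channels, $\nu\le N$ and $\nu\ne\eta$.** Regard the pairs $\mathbf F^\nu=(F_0^\nu,F_1^\nu)$ as independent variables. Each $F_m^\nu$ is a non-zero linear form in $\mathbf F^\nu$.

Let $\Sigma'$ be $\Sigma$ with the zeros of the free $\tau_\nu$ removed. Take $\sigma\in\Sigma'$, and suppose that $F_m^\nu\ne0$ for all free $\nu$ and $|m|<n$. For $|m|\le n$ set

$$
\hat u_m=\sum_{m'=-n}^m\sum_\nu B_{m'\nu}\Psi_{m'\nu}^{m-m'},\qquad B_{-n,\nu}=B_*\delta_{\nu\eta}. \tag{13}
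$$

The constant $B_*\ne0$ is fixed by $\hat u_{-n}=RS_\eta$. The contribution of each channel to (13) solves $D_mu_m=f_m[u]$ for $r\neq0$.

Impose $\hat u_m(1,\cdot)=0$ for $|m|<n$. This determines the coefficients recursively:

$$
F_m^\nu B_{m\nu}=-\sum_{m'<m}\sum_{\nu'}M_{m\nu}^{m'\nu'}B_{m'\nu'},\qquad 
M_{m\nu}^{m'\nu'}=\int_0^\pi S_\nu\Psi_{m'\nu'}^{m-m'}(1,z)\,dz. \tag{14}
$$

All sums are finite. For $m=n$, use (14) in the high channels and put $B_{n\nu}=0$ in the others. Define

$$
\Gamma(\sigma,\mathbf F)=\int_0^\pi\hat u_n(1,z)S_\eta\,dz,\qquad 
\mathcal P(\sigma,\mathbf F)=\Gamma\prod_{\nu\ \rm free}\ \prod_{|m|<n}F_m^\nu . \tag{15}
$$

By (14), $\Gamma$ is a sum over chains of pairs $(m,\nu)$ that lead from $(-n,\eta)$ to $(n,\eta)$ with $m$ strictly increasing. A chain contributes

$$
\pm B_*\,\frac{\text{product of the }M\text{'s of its steps}}{\text{product of the }F_m^\nu\text{ of its interior vertices}} . \tag{16}
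$$

Each $M_{m\nu}^{m'\nu'}$ is linear in the family $F^{\nu'}$. Thus $\mathcal P$ is a polynomial in $\mathbf F$, homogeneous of degree $2n-1$ in each $\mathbf F^\nu$. Its coefficients are single-valued and holomorphic on $\Sigma'$.

Let $v_m$ be the part of (13) that comes from the high channels. The following estimate is proved in the Appendix.

**Lemma 2.** *Let $X\ge2$ bound $|\sigma|$ and the numbers $|\tau_\nu|^{-1}$, $|\mathbf F^\nu|$, $|F_m^\nu|^{-1}$ for all free $\nu$ and $|m|<n$. Then*

$$
|\Gamma|+\sum_{|m|\le n}\sum_{\nu\le N}|B_{m\nu}|\le CX^C .
$$

*If $\arg\sigma=3\pi/4$, then also*

$$
\|v_m\|_{H^1((1/2,3/4)\times(0,\pi))}\le CX^Ce^{-|\sigma|/6}.
$$

*The constant $C$ is independent of $\sigma$, of $\mathbf F$ and of the cosine polynomial.*

### 4.4 Comparison with the true coefficient

For large $\sigma_2$, consider

$$
\Sigma_2=\{|\sigma|\ge\sigma_2,\ -\pi/4\le\arg\sigma\le3\pi/4\}.
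$$

On $\Sigma_2$, use $F^K$ in the free channels too, again with $2\sqrt{\tau_\nu}=\zeta_\nu\sigma$. Choose the branch so that, as $\sigma\to\infty$, $\arg\zeta_\nu$ tends to $0$ for $\nu>\eta$ and to $\pi/2$ for $\nu<\eta$. Then (10) applies throughout $\Sigma_2$. Call the resulting function $\Gamma^K(\sigma)$.

**Lemma 3.** *There are $C,\delta>0$, independent of the cosine polynomial, such that on $\Sigma_2$*

$$
|\Gamma^K(\sigma)|\le C|\sigma|^C, \tag{17}
$$

$$
|\gamma(\sigma^2)+2\pi R'(1)\Gamma^K(\sigma)|\le Ce^{-\delta|\sigma|}\qquad\text{if }\arg\sigma=3\pi/4 . \tag{18}
$$

*Proof.* Rescale each free family so that $F_0^\nu=1$. This does not change $\Gamma$. By (10) we may take $X=C|\sigma|^n$ in Lemma 2, which gives (17).

Let $\arg\sigma=3\pi/4$. In every free channel, $\operatorname{Re}(\zeta_\nu\sigma)\le-|\sigma|/2$. By (10), the rescaled functions $F_m^\nu(\tau_\nu r^2)$ and their $r$-derivatives are exponentially small in $|\sigma|$ for $1/2\le r\le3/4$. Together with Lemma 2, this shows that the part of $\hat u_m$ from the channels $\nu\ne\eta$ is exponentially small in $H^1$ there.

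Multiply that part by a smooth function of $r$ which is $0$ for $r\le1/2$ and $1$ for $r\ge3/4$. Leave the part from the channel $\eta$ unchanged, and call the sum $\tilde u_m$. Then $\tilde u_me^{im\theta}$ is smooth on $\overline{\mathcal U}$, and $\tilde u_m$ has the same wall values as $\hat u_m$. The commutators with the cut-off are of first order, so $D_m\tilde u_m-f_m[\tilde u]$ is exponentially small in $L^2$.

We have $\tilde u_{-n}=u_{-n}$, and $s=-i|\sigma|^2$ is imaginary. By (5), (6) and induction, $(\tilde u_m-u_m)e^{im\theta}$ is exponentially small in $H_0^1$ for $|m|<n$. Applying (7) to $\tilde u_n$ gives (18). ∎

### 4.5 Passage to bounded curvature

Return to the original $k$, and apply the above to the Fejér means of its cosine series. They are bounded by $\|k\|_\infty$ and converge to $k$ almost everywhere. The operators $f_m$ therefore converge strongly, so their coefficients $\gamma(s)$ converge to that of $k$ for imaginary $s\neq0$. Their functions $U$ converge uniformly.

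Near any point of $\Sigma'$, choose a small polydisc of values of $\mathbf F$ on which the denominators stay away from zero. Lemma 2 bounds the polynomials $\mathcal P$ there uniformly. Their degree is fixed, so their coefficients are locally uniformly bounded on $\Sigma'$.

By Montel's theorem a subsequence converges to a polynomial $\mathcal P$ with holomorphic coefficients and the same homogeneity. Define $\Gamma$ from this limit by the second formula in (15). The bounds (17) and (18) then hold for the original $k$.

### 4.6 Proof of Theorem 1

Suppose that $\gamma\equiv0$.

**Step 1: $\Gamma^K$ vanishes.** By (17), $\sigma^{-C}\Gamma^K$ is bounded and holomorphic on $\Sigma_2$. With $\xi=e^{i\pi/4}\sigma$, the map $\xi\mapsto\xi+\sigma_2^2/\xi$ takes $\Sigma_2$ onto the closed upper half-plane. We obtain a bounded holomorphic function $\Phi$ there, continuous up to the boundary. By (18) it decays exponentially along the negative real axis.

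A non-zero bounded holomorphic function on the half-plane satisfies [14, Ch. III]

$$
\int_{\mathbb R}\frac{\log|\Phi(x)|}{1+x^2}\,dx>-\infty .
$$

Our integral diverges, so $\Gamma^K\equiv0$.

**Step 2: the path channels may be changed freely.** Write $\mathbf F^{\nu,K}$ and $\mathbf F^{\nu,I}$ for the pairs of the two basic families at $\tau_\nu$. Step 1 gives $\mathcal P(\sigma,(\mathbf F^{\nu,K})_\nu)=0$ near any large positive $\sigma$.

Continue this identity along a loop in $\Sigma'$ that winds once around the zero of $\tau_{\nu_l}$ and around no other puncture. The coefficients of $\mathcal P$ and the other pairs return to their values, while

$$
\mathbf F^{\nu_l,K}\longmapsto\mathbf F^{\nu_l,K}-\pi i\,\mathbf F^{\nu_l,I}.
$$

Hence $\mathcal P$ vanishes when $\mathbf F^{\nu_l}=\mathbf F^{\nu_l,K}+t_l\mathbf F^{\nu_l,I}$, for all $(t_1,\dots,t_n)\in(\pi i\mathbb Z)^n$. Being a polynomial, it vanishes for all complex $t_l$.

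The two pairs form a basis of $\mathbb C^2$. By homogeneity and continuity, $\mathcal P$ therefore vanishes for **all** $\mathbf F^{\nu_1},\dots,\mathbf F^{\nu_n}$, with the remaining free channels kept at $F^K$.

**Step 3: one chain survives.** For $1\le l\le n$, choose the family in the channel $\nu_l$ so that

$$
F^{\nu_l}_{n-l}=0,\qquad F^{\nu_l}_{n-l+1}=1 .
$$

Then $F^{\nu_l}_{-(n-l)}=0$ as well. The other $F_m^{\nu_l}$ are non-zero rational functions of $\tau_{\nu_l}$. Indeed, for positive values of $\tau_{\nu_l}$, the recurrence (9) makes them positive for $0\le m<n-l$ and strictly alternating in sign for $m>n-l$.

So, for large positive $\sigma$, exactly $2n-1$ factors of the product in (15) vanish. They belong to the vertices $(m,\nu_{n-|m|})$ with $|m|<n$. By (16), a chain contributes to $\mathcal P$ only if it visits all these vertices. There is exactly one such chain:

$$
(-n,\nu_0)\to(-n+1,\nu_1)\to\dots\to(0,\nu_n)\to\dots\to(n-1,\nu_1)\to(n,\nu_0).
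$$

Each step $(m,\nu')\to(m+1,\nu)$ has $F_m^{\nu'}=0$ and $\nu\ne\nu'$. By (12), its weight is $2s^{-1}\tau_{\nu'}F_{m+1}^{\nu'}U_{\nu\nu'}$. Here $F_{m+1}^{\nu'}\ne0$, because two consecutive zeros would force the whole family to vanish. Therefore

$$
\mathcal P=C(\sigma)\prod_{l=1}^nU_{\nu_{l-1}\nu_l}^2 ,
$$

where $C(\sigma)\ne0$ does not depend on the cosine polynomial. This identity holds for every Fejér mean and hence for the limit. By Lemma 1 its right side is non-zero, which contradicts Step 2. ∎

## 5. Amplitude equations

We return to real $\epsilon$ and to the real $h$ of Section 2. For an eigenvalue $\lambda$ with modes $\varphi_1,\dots,\varphi_d$, the amplitude equations are

$$
\frac{dA^{(\pm)}}{dt}=\pm i\,\mathbf\Omega(\epsilon)A^{(\pm)},\qquad 
\mathbf\Omega(\epsilon)=c\big(a^{-2}H(\epsilon)+\mu^2\big)^{1/2}. \tag{19}
$$

The matrix $\mathbf\Omega$ is Hermitian and analytic near $\epsilon=0$.

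**Theorem 2.** *Fix $L$ and a non-zero $\kappa_0\in L^\infty((0,L);\mathbb C)$.*

*(a) For any radius and any eigenvalue, let $\phi$ solve (1) with*

$$
\phi(0)=\sum_\alpha\big(A^{(+)}_\alpha(0)+A^{(-)}_\alpha(0)\big)\varphi_\alpha,\qquad 
\partial_t\phi(0)=i\Omega\sum_\alpha\big(A^{(+)}_\alpha(0)-A^{(-)}_\alpha(0)\big)\varphi_\alpha .
$$

*Then, for small $\epsilon$,*

$$
\sup_{t\in\mathbb R}\Big\|\phi(t)-\sum_\alpha\big(A^{(+)}_\alpha(t)+A^{(-)}_\alpha(t)\big)\varphi_\alpha\Big\|_{H^1}\le C|\epsilon|\big(|A^{(+)}(0)|+|A^{(-)}(0)|\big).
$$

*(b) There is a countable set $\mathcal E$, containing the resonant radii, such that for $a\notin\mathcal E$ every doublet $(\pm n,q,\eta)$ has*

$$
\mathbf\Omega(\epsilon)=\begin{pmatrix}\Omega^{\rm ren}(\epsilon)&\epsilon^{2n}g(\epsilon)\\ \epsilon^{2n}\overline{g(\epsilon)}&\Omega^{\rm ren}(\epsilon)\end{pmatrix},\qquad 
g(0)=\frac{c^2\gamma}{2a^2\Omega}\ne0 .
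$$

*The functions $\Omega^{\rm ren}$ and $g$ are even and analytic. The exact eigenfrequencies are $\Omega^{\rm ren}\pm\epsilon^{2n}|g|$.*

*(c) For $a\notin\mathcal E$, the Dirichlet spectrum of the pipe is simple for all but countably many $\epsilon$ in the whole interval $|\epsilon|a\|\kappa_0\|_\infty<1$.*

*Proof.* (a) By (2) and (19), $\sum_\alpha(A^{(+)}_\alpha+A^{(-)}_\alpha)\psi_\alpha$ solves (1) exactly. Its initial data differ from those of $\phi$ by $O(\epsilon)$ in $H_0^1\times L^2$. The conserved energy is uniformly equivalent to the square of this norm, so the difference remains $O(\epsilon)$ for all time. Since $|A^{(\pm)}(t)|$ is constant, replacing $\psi_\alpha$ by $\varphi_\alpha$ costs another $O(\epsilon)$.

(b) The form of $\mathbf\Omega$ and the value of $g(0)$ follow from (4) and (19). By (5), $\gamma$ is homogeneous of degree $2n$ in $k$, so the factor $a/2$ in $k$ does not affect its zeros. By Theorem 1, each of the countably many meromorphic functions $\gamma$ has only isolated zeros in $s>0$. Let $\mathcal E$ consist of the corresponding radii and the resonant radii.

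(c) The operators $h^{1/2}\mathcal T_\epsilon^{-1}h^{1/2}$ form an analytic family of compact self-adjoint operators. By Rellich's theorem [11, Ch. VII], the eigenvalues of the pipe, counted with multiplicity, are locally analytic branches with analytic eigenfunctions. Differentiating the Rayleigh quotient gives $|d\lambda/d\epsilon|\le C\lambda$ on compact subintervals. Each branch therefore continues over the whole interval.

By (b) and non-resonance, no two branches coincide identically near $\epsilon=0$. Each pair thus meets only on a discrete set, and there are countably many pairs. ∎

### 5.1 Case (i): axisymmetric modes

Let $a\notin\mathcal E$ and $n=0$. Then (19) is scalar, and its frequency is even in $\epsilon$ by the rotation argument of Section 3.2. The $\epsilon^2$ term is the frequency shift considered in [1]. The full series converges, and the scalar equation with this frequency is accurate for all time.

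### 5.2 Case (ii): rotating modes

Let $a\notin\mathcal E$ and $n\ge1$. Start from the pure mode $\varphi_+$, with $A^{(+)}(0)=(1,0)$ and $A^{(-)}(0)=0$. The amplitudes of $\varphi_+$ and $\varphi_-$ then have moduli

$$
|\cos(\epsilon^{2n}|g|t)|\qquad\text{and}\qquad|\sin(\epsilon^{2n}|g|t)| .
$$

Up to an error $O(\epsilon)$, the wave has passed entirely into the oppositely rotating mode at the time

$$
t_*=\frac{\pi a^2\Omega}{c^2|\gamma|}\,\epsilon^{-2n}\big(1+O(\epsilon^2)\big).
$$

An approximation of the form $A(t)\varphi_+$ with error $o(1)$ on $[0,t_\epsilon]$ therefore exists **if and only if** $\epsilon^{2n}t_\epsilon\to0$. No refinement of a scalar amplitude equation can extend this range.

### 5.3 Case (iii): exceptional radii

For $a\in\mathcal E$, part (a) still applies. In particular it covers all the resonances considered in [1]. We now show that infinitely many exceptions can occur even when the eigenvalue is exactly double.

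Take $n=q=\eta=1$ and $k=\sum_{l\ge1}2^{-l}\cos lz$. The operator $\mathcal T_\epsilon-\lambda h$ is symmetric for the bilinear pairing, so (5) gives

$$
\gamma(s)=\text{const}\cdot s-\sum_{p,\nu}\frac{t_{p\nu}(s)^2}{j_{0,p}^2-j_{1,1}^2+s(\nu^2-1)},\qquad 
t_{p\nu}=\langle\varphi_{0p\nu},f_0[u]\rangle\in\mathbb R .
$$

The only $j_{m,p}$ below $j_{1,1}$ is $j_{0,1}$. Hence the eigenvalue is exactly double except at

$$
s_\nu=\frac{j_{1,1}^2-j_{0,1}^2}{\nu^2-1},\qquad\nu\ge2 .
$$

We have $f_0[u]=B_*D_0\Psi^1_{-1,1}$, since (11) also holds for this analytic $k$. Green's formula and (12) show that $t_{1\nu}(s_\nu)$ is a non-zero multiple of $U_{1\nu}$. Moreover $U_{1\nu}\ne0$, because $\hat U_l=-2^{-l-1}l^{-2}$ is strictly increasing for $l\geq1$.

Thus $\gamma$ runs from $-\infty$ to $+\infty$ on each interval $(s_{\nu+1},s_\nu)$ and has a zero there. At these infinitely many radii the splitting is $O(\epsilon^4)$ instead of order $\epsilon^2$.

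## 6. Discussion and Conclusions

The formal second-order theory of [1] has been replaced by convergent amplitude equations that hold for all time, for any axis of bounded curvature. Outside a countable set of radii their structure is the same for all non-zero profiles. Axisymmetric modes change only their phase, and every other mode exchanges its energy completely with its partner on the time scale $\epsilon^{-2|n|}$. No choice of curvature and torsion can postpone this exchange to a higher order on an interval of radii.

Two limitations remain. The constants in Theorem 2, and the range of $\epsilon$ in parts (a) and (b), depend on the eigenvalue. We have also not determined the order of the splitting at a zero of $\gamma$.

## 7. Appendix

We prove Lemma 2 by estimating the high channels along a complex contour on which they decay.

Put $\rho=\sigma r$. For general $\sigma\in\Sigma$, use the horizontal ray $\rho=\sigma+y$, $y\ge0$. If $\arg\sigma=3\pi/4$, use instead the segment from $\sigma$ to $\sigma/2$, followed by a horizontal ray to the right. In both cases take $y=\operatorname{Re}(\rho-\sigma)$ as the parameter. Then

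$$
\operatorname{Re}\frac{d\rho}{dy}=1,\qquad \Big|\frac{d\rho}{dy}\Big|\le\sqrt2,\qquad |\rho|\ge\frac{|\sigma|}4,\qquad |r|\le1+\frac{2y}{\sigma_1}.
$$

Write $\|Y\|_\alpha^2=\int_0^\infty e^{2\alpha y}|Y|^2dy$. Primes denote $d/d\rho$, and $Y(0)$ is the value at $y=0$.

### 7.1 A scalar estimate

Let $N+\frac14\le\alpha\le N+\frac12$, and let $\nu\ge1$ be an integer. Suppose that

$$
Y''-\nu^2Y+QY=G'+\nu\tilde G,\qquad |Q|\le Q_*,
$$

where $Y,Y',G,\tilde G$ are $O(e^{-\alpha'y})$ for some $\alpha'>\alpha$. We claim that, if $N$ is large in terms of $Q_*$, then

$$
\begin{aligned}
\|Y'\|_\alpha+\nu\|Y\|_\alpha+|Y(0)|&\le C\big(\|G\|_\alpha+\|\tilde G\|_\alpha\big)&&(\nu\le N),\\
\|Y'\|_\alpha+\nu\|Y\|_\alpha&\le C\big(\|G\|_\alpha+\|\tilde G\|_\alpha+\nu^{1/2}|Y(0)|\big)&&(\nu>N),
\end{aligned}\tag{20}
$$

with $C$ depending only on $N$.

The functions $Y_\pm=Y'-G\pm\nu Y$ satisfy

$$
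Y_\pm'=\pm\nu Y_\pm+G_\pm,\qquad G_\pm=\nu(\tilde G\pm G)-QY .
$$

Put $\mathcal G=\|G_+\|_\alpha+\|G_-\|_\alpha$ and $d=|\nu-\alpha|$. Integrating the $y$-derivative of $e^{2\alpha y}|Y_\pm|^2$ gives

$$
\Big|\tfrac12|Y_\pm(0)|^2+(\alpha\pm\nu)\|Y_\pm\|_\alpha^2\Big|\le\sqrt2\,\mathcal G\,\|Y_\pm\|_\alpha .
$$

Hence $\|Y_+\|_\alpha\le\sqrt2\,\mathcal G/d$ and $|Y_+(0)|\le2\mathcal G/\sqrt d$. For $\nu\le N$ the same bounds hold for $Y_-$. For $\nu>N$, use $Y_-(0)=Y_+(0)-2\nu Y(0)$ to obtain

$$
\|Y_-\|_\alpha\le C_0\big(\mathcal G/d+\nu d^{-1/2}|Y(0)|\big),
$$

with an absolute constant $C_0$.

In all cases $\nu d\ge N/4$. Since $2\nu Y=Y_+-Y_-$, the term $QY$ contributes at most

$$
\frac{4Q_*}{N}\big(\|Y_+\|_\alpha+\|Y_-\|_\alpha\big)
$$

to $\mathcal G/d$. For large $N$ this is absorbed on the left. Finally $\nu/d\le4(N+1)$, and (20) follows.

### 7.2 Proof of Lemma 2

Set $V_m=r^{1/2}v_m$, so that $V_{-n}=0$. Each $V_m$ is a finite sum of explicit terms from (11). Since $\operatorname{Re}\zeta_\nu\ge N+3/4$ in the high channels, (10) shows that $V_m$ and its derivatives are $O(e^{-(N+2/3)y})$.

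The equations $D_mv_m=f_m[v]$ continue analytically to the contour and become

$$
(\partial_\rho^2+\partial_z^2+Q_m)V_m=\partial_\rho G_1+\partial_zG_2+G_3, \tag{21}
$$

where

$$
\begin{aligned}
Q_m&=\frac\lambda s-\frac{m^2-1/4}{\rho^2},& G_1&=kr\,\partial_\rho V_{m-1},\\
G_2&=-\sum_{l\ge1}(kr)^l\partial_zV_{m-l},& G_3&=kr\Big(\frac\lambda s-\frac{(m-1/2)^2}{\rho^2}\Big)V_{m-1}.
\end{aligned}
$$

We may take $Q_*=\eta^2+(j^2+16n^2)/\sigma_1^2$, which is independent of $N$. Define

$$
\alpha_m=N+\frac38-\frac m{8n},\qquad 
E_m^2=\int_0^\pi\big(\|\partial_\rho V_m\|_{\alpha_m}^2+\|\partial_zV_m\|_{\alpha_m}^2\big)dz .
$$

The weights $\alpha_m$ decrease strictly with $m$, which absorbs the powers of $r$. By the Poincaré inequality in $z$, the $\alpha_m$-weighted $L^2$ norms of $G_1,G_2,G_3$ are at most $C\sum_{m'<m}E_{m'}$. Only the supremum norm of $k$ enters here.

Project (21) onto $S_\nu$, and apply (20) with

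$$
G=\int_0^\pi S_\nu G_1\,dz,\qquad \tilde G=\frac1\nu\int_0^\pi\big(S_\nu G_3-(\partial_zS_\nu)G_2\big)dz .
$$

Let $\Pi$ be the projection onto the sines with $\nu>N$. Squaring, summing over $\nu$ and using Bessel's inequality gives

$$
E_m+\|(1-\Pi)v_m(1,\cdot)\|_{L^2}\le C\Big(\sum_{m'<m}E_{m'}+\|\Pi v_m(1,\cdot)\|_{H^1}\Big). \tag{22}
$$

At the wall, (13) reads

$$
\hat u_m(1,\cdot)=v_m(1,\cdot)+\sum_{\nu\le N}B_{m\nu}F_m^\nu S_\nu+\chi_m,\qquad 
\chi_m=\sum_{m'<m}\sum_{\nu\le N}B_{m'\nu}\Psi_{m'\nu}^{m-m'}(1,\cdot). \tag{23}
$$

The functions $\Psi^l_{m'\nu}$ involve $k$ only through $b$, $U$ and $\partial_zU$, and $\|\partial_z^2U\|_\infty\le2\|k\|_\infty$. Hence

$$
\|\chi_m\|_{H^1}\le CX^C\max_{m'<m,\ \nu\le N}|B_{m'\nu}| .
$$

Suppose inductively that $E_{m'}$ and $B_{m'\nu}$ are bounded by $CX^C$ for $m'<m$ and $\nu\le N$. Since $\Pi\hat u_m(1,\cdot)=0$, we have $\Pi v_m(1,\cdot)=-\Pi\chi_m$. Then (22) bounds $E_m$ and $v_m(1,\cdot)$.

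For $m<n$ the left side of (23) vanishes, and division by $F_m^\nu$ bounds $B_{m\nu}$ for $\nu\le N$. For $m=n$, (23) bounds $\Gamma$. There are $2n$ steps, so the first assertion follows.

If $\arg\sigma=3\pi/4$, the real interval $1/2\le r\le3/4$ lies on the contour, and $y\ge|\sigma|/(4\sqrt2)$ there. The bound on $E_m$ then gives the second assertion. ∎
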